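\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\AQ}{\mathbf{A}_\QQ}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\vp}{\mathrm{v}_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title[Quartic del Pezzo surfaces]{Counting failures of the Hasse principle for del Pezzo surfaces of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

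\begin{abstract}
We prove asymptotic formulae, with explicit leading constants, for the number of quartic del Pezzo surfaces in the family of Mitankin and Salgado which fail the Hasse principle, which satisfy weak approximation, and which have trivial Brauer group.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X\subset\PP^4_\QQ$ be a del Pezzo surface of degree four, that is, a smooth intersection of two quadrics. It \emph{fails the Hasse principle} if it has an adelic point but no rational point, and it \emph{satisfies weak approximation} if $X(\QQ)$ is dense in $X(\AQ)$. Four is the largest degree in which a del Pezzo surface can violate either principle. The known violations come from the Brauer--Manin obstruction, which confines $X(\QQ)$ to a closed subset of $X(\AQ)$ cut out by $\Br X$.

General results of Bright, Browning and Loughran \cite{BBL16} and of Bright \cite{Bri18} show that, in suitable families, almost every member has an obstruction to weak approximation and none to the Hasse principle. The exceptions are harder to count. This has been done for Ch\^atelet surfaces by de la Bret\`eche and Browning \cite{BB14}, for certain quartic del Pezzo surfaces by Jahnel and Schindler \cite{JS16}, for diagonal quartic surfaces by Santens \cite{San23}, and for diagonal del Pezzo surfaces of degree two by Shaw \cite{Sha24}.

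Our subject is the family introduced by Mitankin and Salgado \cite{MS}, namely
\[
 X_\bfa:\qquad x_0x_1-x_2x_3=0,\qquad a_0x_0^2+a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2=0 .
\]
Put $d=a_0a_1-a_2a_3$ and $\theta=-a_0a_4d$. We always assume that $X_\bfa$ is smooth, which means that $a_0\cdots a_4d\ne0$. Consider the primitive $\bfa\in\ZZ^5$ with $|\bfa|=\max|a_i|\le B$ and $X_\bfa(\AQ)\ne\emptyset$. Let $N_{\rm HP}(B)$ count those for which $X_\bfa(\QQ)=\emptyset$, let $N_{\rm WA}(B)$ count those for which weak approximation holds, and let $N_1(B)$ count those for which $\Br X_\bfa=\Br\QQ$. Theorems 1.2--1.4 of \cite{MS} give
\[
 N_{\rm HP}(B)\ll B^{9/2},\qquad N_{\rm WA}(B)\ll B^{9/2},\qquad B^3\ll N_1(B)\ll B^3(\log B)^4 .
\]
We shall find an asymptotic formula for each of these three quantities.

The constants are expressed through the class $\alpha=(a_0(x_0/x_2)^2+a_2,\theta)\in\Br X_\bfa$. For a place $\nu$ of $\QQ$, let $\Omega_\nu$ be the set of $\bfa$ in $\ZZ_p^5$ (if $\nu=p$) or in $[-1,1]^5$ (if $\nu=\infty$) such that $X_\bfa(\QQ_\nu)$ is non-empty and $\alpha$ is constant on it. With the usual Haar measures, put
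\[
 \gamma_\nu=\int_{\Omega_\nu}\frac{\mathrm d\bfa}{|a_4d|_\nu^{1/2}},\qquad
 \beta=\frac1{\Gamma(5/8)\Gamma(7/8)}\int_0^1x^{-3/8}\Bigl(1-\frac x2\Bigr)^{-1/8}\mathrm dx .
\]

\begin{theorem}\label{thm:HP}
There is a real constant $c'$ such that
\[
 N_{\rm HP}(B)=cB^{7/2}(\log B)^{1/2}+c'\frac{B^{7/2}}{(\log B)^{1/8}}+O\Bigl(\frac{B^{7/2}}{(\log B)^{1/3}}\Bigr),
\]
where
\[
 c=\frac{\beta\gamma_\infty}{8\zeta(7/2)}\prod_p\Bigl(1-\frac1p\Bigr)^{1/2}\gamma_p>0 .
\]
\end{theorem}

The exponents arise as follows. For a counterexample one has essentially $a_4=mu^2$ and $d=mv^2$, and there are about $B^{7/2}\log B$ such $\bfa$. A prime factor of $m$ imposes a condition of density $5/8$, and a prime factor of $v$ imposes one of density $7/8$. This turns $\log B$ into $(\log B)^{5/8-1/8}$. Half of the surviving surfaces have no rational point, and the other half satisfy weak approximation.

\begin{theorem}\label{thm:WA}
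The formula in Theorem~\ref{thm:HP} also holds for $N_{\rm WA}(B)$, with the same $c$ and $c'$.
\end{theorem}

Surfaces with trivial Brauer group form a negligible part of those counted by $N_{\rm WA}(B)$. Our last result shows that neither of the known bounds for their number is sharp.

\begin{theorem}\label{thm:N1}
As $B\to\infty$ we have $N_1(B)\sim c_1B^3(\log B)^{15/4}$, where
\[
 c_1=\frac{\gamma'_\infty}{15\,\Gamma(7/4)\zeta(3)}\prod_p\Bigl(1-\frac1p\Bigr)^{15/4}\gamma'_p>0,\qquad
 \gamma'_\nu=2\int_{\{\bfa\in\Omega_\nu:\ \theta\in\QQ_\nu^{*2}\}}\frac{\mathrm d\bfa}{|\theta|_\nu^{1/2}} .
\]
\end{theorem}

As in \cite{FI10} and \cite{San23}, we expand the local conditions in quadratic characters and treat small and large conductors separately. For the first two theorems this leads to sums over $a_0a_1-a_2a_3=d$ in which all four variables are twisted by characters. The conductors divide $d$ and can be as large as $B^{3/2}$, far beyond the length of the variables, and there is a further twist by the Jacobi symbol $(a_2/a_0)$. The closest work on such sums that we know of is the spectral treatment of periodic twists by Grimmelt and Merikoski \cite{GM24}, which is best suited to moduli coprime to $d$. We exploit instead a square factor $\ell^2$ of $d$. Splitting off a matrix of determinant $\ell$ creates a bilinear form, which leads to correlation sums on the projective line of the kind studied by Fouvry, Kowalski and Michel \cite{FKM15}.

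Section~\ref{sec:Br} recalls what we need about $\Br X_\bfa$, and Section~\ref{sec:local} evaluates $\alpha$ locally. The character sums are estimated in Section~\ref{sec:det}. Theorems~\ref{thm:HP} and \ref{thm:WA} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:N1} in Section~\ref{sec:N1}.

\subsection*{Notation}
We write $M=\left(\begin{smallmatrix}a_0&a_2\\a_3&a_1\end{smallmatrix}\right)$, so that $d=\det M$, and $\Pi=a_0a_1a_2a_3$. The set of integer matrices with determinant $d$, $|M|\le B$ and $\Pi\ne0$ is denoted by $\sM_d$. The Legendre symbol is $\chi_p$, the Hilbert symbol is $(\cdot,\cdot)_\nu$, and $0^0=1$. We define $\tau_z$ by $\zeta(s)^z=\sum\tau_z(n)n^{-s}$, and $\tau(n)=\tau_2(|n|)$. The parameter $B$ is large, and
\[
 L=\log B,\qquad Y=L^A,\qquad Z=\exp((\log L)^3),
\]
where $A$ is a sufficiently large constant. The letter $C$ denotes an absolute constant, independent of $A$, which may change between occurrences. Implied constants may depend on $A$ and $\eps$.

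\section{The Brauer group}\label{sec:Br}
Following \cite[\S2]{MS}, we substitute $(x_0:\dots:x_4)=(sx:ty:tx:sy:z)$ and view $X_\bfa$ as the conic bundle
\[
 Fx^2+Gy^2+a_4z^2=0,\qquad F=a_0s^2+a_2t^2,\quad G=a_3s^2+a_1t^2 .
\]
With $H=a_0x^2+a_3y^2$ we have the identities
\begin{equation}\label{eq:id}
 a_0G-a_3F=dt^2,\qquad -dFH=(dty)^2-\theta z^2
\end{equation}
on $X_\bfa$. The second shows that $\alpha=(F/t^2,\theta)$ is unramified, over any field of characteristic zero. In the next statement, (i) and (ii) are \cite[Prop.~2.2 and \S2.1]{MS}, and (iii) is due to Colliot-Th\'el\`ene \cite[Thm.~2]{CT90} and Salberger \cite{Sal86}.

\begin{proposition}\label{prop:Br}
Let $\bfa\in\ZZ^5$.
\begin{itemize}
\item[(i)] Unless $-a_0a_2$ and $-a_1a_3$ are both squares, $\alpha$ generates $\Br X_\bfa/\Br\QQ$.
\item[(ii)] This quotient is trivial if and only if one of $\theta$, $a_0a_1\theta$, $-a_0a_2\theta$, $-a_0a_3\theta$ is a square.
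\item[(iii)] The set $X_\bfa(\QQ)$ is dense in the Brauer--Manin set of $X_\bfa$.
\end{itemize}
\end{proposition}

For $\bfa\in\QQ_\nu^5$ the evaluation of $\alpha$ on $X_\bfa(\QQ_\nu)$ is locally constant. Written multiplicatively, its image is therefore
\[
 E_\nu(\bfa)=\{(F,\theta)_\nu:\ s,t\in\QQ_\nu,\ stFG\ne0,\ (-a_4F,-a_4G)_\nu=1\}\subset\{\pm1\}.
\]
Let $\omega_\nu(\bfa)$ be the sum of the elements of $E_\nu(\bfa)$. Thus $\Omega_\nu$ is defined by $\omega_\nu\ne0$. For $\bfa\in\ZZ^5$ put $\omega=\prod_\nu\omega_\nu$; almost all factors are $1$. Only $O(B^3L^2)$ vectors with $|\bfa|\le B$ are excluded in (i). For the others, Proposition~\ref{prop:Br} gives
\begin{equation}\label{eq:detect}
 \begin{aligned}
 \omega(\bfa)=-1&\iff X_\bfa\text{ fails the Hasse principle},\\
 \omega(\bfa)=1&\iff X_\bfa(\AQ)\ne\emptyset\text{ and weak approximation holds}.
 \end{aligned}
\end{equation}

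\section{Local invariants}\label{sec:local}
\subsection{Evaluation}
Put $U_p=1+4p\ZZ_p$ and $U_\infty=\RR_{>0}$. These groups consist of squares.

\begin{lemma}\label{lem:inv}
The value $\omega_\nu$ depends only on $a_0,\dots,a_3,d$ modulo $U_\nu$ and on $a_4$ modulo squares. Its absolute value is unchanged if $\bfa$ is multiplied by a scalar, or a column of $M$ by a square. Transposing $M$ multiplies $E_\nu$ by $(-d,\theta)_\nu$.
\end{lemma}

\begin{proof}
The second claim is clear. The third follows from \eqref{eq:id}, as transposition exchanges $F$ and $H$. For the first, put $r=a_0s^2/(a_2t^2)$ and $\lambda=a_0a_1/(a_2a_3)$. Then
\[
 \lambda-1=d/(a_2a_3),\qquad F=a_2t^2(r+1),\qquad a_0G=a_2a_3t^2(r+\lambda).
\]
So it suffices to show that the set of triples of square classes taken by $(r,r+1,r+\lambda)$ depends only on $\lambda$ and $\lambda-1$ modulo $U_\nu$. This is evident over $\RR$. Over $\QQ_p$, replace $\lambda$ by $\lambda+\delta$, where $|\delta|\le|4p|\min(|\lambda|,|\lambda-1|)$. If $|\delta|\le|4p(r+\lambda)|$, the same $r$ gives the same triple. Otherwise $|r|=|\lambda|$ and $|r+1|=|\lambda-1|$, and we use $r-\delta$.
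\end{proof}

Part (ii) of the following result extends the surjectivity argument of \cite[\S7]{MS}.

\begin{proposition}\label{prop:local}
There is an absolute constant $p_0\ge5$ such that the following holds for $p\ge p_0$ and $\bfa\in\ZZ_p^5$.
\begin{itemize}
\item[(i)] If $p\nmid d$ and $\vp(a_4)$ is even, then $\omega_p=\chi_p(a_2)^{\vp(a_0)}$.
\item[(ii)] If $p\nmid\Pi$ and $\vp(a_4d)$ is odd, then $\omega_p=0$.
\item[(iii)] Suppose that $p\nmid\Pi$, $p\mid d$ and $\vp(a_4d)$ is even. Put
\[
 \epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)=\bigl(\chi_p(\theta p^{-\vp(\theta)}),\chi_p(-a_0a_2),\chi_p(-a_0a_3)\bigr).
\]
If $\epsilon=(-1,1,1)$, then $\omega_p=0$. If $\vp(d)$ is odd, then $\omega_p=0$ for $\epsilon=(\pm1,-1,-1)$ and $\omega_p=-1$ for $\epsilon=(-1,1,-1)$. In all other cases $\omega_p=1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\vp(a_4)\in\{0,1\}$ and $(s,t)$ primitive.

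(i) There is a fibre with $p\nmid FG$, and it is soluble. Now consider any soluble fibre. If $p\nmid a_0$, then $\theta$ is a unit, so we may assume that $\vp(F)$ is odd. Then $a_0G\equiv dt^2\not\equiv0\bmod p$ and $-a_4G$ is a square, whence $\theta$ is a square. If $p\mid a_0$ and $p\nmid t$, the claim follows from $F\equiv a_2t^2$. If $p\mid a_0$ and $p\mid t$, then $G\equiv a_3s^2$, and solubility gives $(F,-a_3a_4)_p=1$. Since $d\equiv-a_2a_3$ and $a_2F$ is a norm from $\QQ_p(\sqrt{-a_0a_2})$, we get $(F,\theta)_p=(F,-a_0a_2)_p=(a_2,a_0)_p$.

(ii) Here $(F,\theta)_p=\chi_p(F)$ whenever $F$ is a unit. If $p\nmid d$, then $FG$ is separable modulo $p$. By Weil's bound, for either sign there are $p/4+O(\sqrt p)$ points $(s:t)\in\PP^1(\FF_p)$ with $\chi_p(F)=\chi_p(-G)=\pm1$. The fibres above them are soluble, so $E_p=\{\pm1\}$.

If $p\mid d$, define $\epsilon_2,\epsilon_3$ as in (iii). As $a_0G\equiv a_3F$, a fibre with $p\nmid F$ is soluble exactly when $p\nmid a_4$ or $\epsilon_3=1$. Also, $F$ is always a unit when $\epsilon_2=-1$. Using transposition, we find that
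\begin{equation}\label{eq:insol}
 E_p=\emptyset\iff p\mid a_4\text{ and }\epsilon_2=\epsilon_3=-1 .
\end{equation}
If $E_p\neq\emptyset$, then after transposing if necessary every fibre with $p\nmid F$ is soluble. Since $F$ represents all of $\FF_p^*$, we have $E_p=\{\pm1\}$.

(iii) The criterion \eqref{eq:insol} still applies, and settles the case $\epsilon_1=1$. Let $\epsilon_1=-1$, so that $(F,\theta)_p=(-1)^{\vp(F)}$. If $\epsilon_2=-1$, then $E_p\subset\{1\}$. By transposition, $E_p\subset\{(-1)^{\vp(d)}\}$ if $\epsilon_3=-1$. Finally let $\epsilon_2=\epsilon_3=1$. A fibre with $p\nmid F$ shows that $1\in E_p$. If $\vp(d)$ is odd, transposition gives $-1\in E_p$. If $\vp(d)$ is even, choose $(s,t)$ with $\vp(F)=1$. Then $-G/F$ is a square by \eqref{eq:id}, so the fibre is soluble and again $-1\in E_p$.
\end{proof}

From now on $P$ denotes the product of the primes below $p_0$.

\subsection{Local densities}
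On the matrices over $\QQ_\nu$ with given $a_0$ and $d$ we use the measure $\mu'_\nu=\mathrm da_2\,\mathrm da_3/|a_0|_\nu$. On those with given $d$ we use $\mu_\nu=\mathrm da_0\,\mu'_\nu$. This is the Leray measure: it treats the four entries alike, and integrating it over $d$ gives Haar measure. For $\nu=p$ we restrict both measures to integral matrices.

Let $i=\vp(a_0)$ and $k=\vp(d)$. The total mass of $\mu'_p$ is
\begin{equation}\label{eq:rho}
 \rho_p(a_0)=\frac{\#\{x,y\bmod p^i:xy\equiv-d\}}{p^i}=\sum_{l\le i}\rho^*(p^l)\le1+\min(i,k)\Bigl(1-\frac1p\Bigr).
\end{equation}
Here $\rho^*$ is multiplicative, and $\rho^*(p^l)$ equals $1-1/p$ for $1\le l\le k$, equals $-1/p$ for $l=k+1$, and vanishes for $l>k+1$. In particular $|\rho^*(n)|\le\gcd(n,d)/n$. It follows that $\mu_p$ has total mass $(1-p^{-2})\sum_{l\le k}p^{-l}$, and that for $n\ge1$
\begin{equation}\label{eq:mup}
 \mu_p(p^n\text{ divides an entry})\ll\min(n,k+1)p^{-n}.
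\end{equation}
Integrating over $a_3$ first, we also have
\begin{equation}\label{eq:muinf}
 \mu'_\infty(|M|\le B)\ll\int_{-B}^B\frac{B\,\mathrm da_2}{\max(|a_0|,|a_2|)}\ll B\log\frac{2B}{|a_0|}.
\end{equation}

Define $\sigma_p(a_4,d)=\int|\omega_p|\,\mathrm d\mu_p$. By Lemma~\ref{lem:inv}, it depends only on $\vp(a_4)$, on $k$, and on the square class of $dp^{-k}$. If $p\mid d$, the locus $p\nmid\Pi$ is parametrised by $(a_0,a_2,a_3)\in(\ZZ_p^*)^3$, and $\epsilon$ is uniformly distributed on it. Hence, for $p\ge p_0$,
\begin{equation}\label{eq:sigma}
 \sigma_p=\begin{cases}
 1-p^{-2}&\text{if $\vp(a_4)$ is even and $k=0$},\\
 7/8+O(1/p)&\text{if $\vp(a_4)$ and $k>0$ are even},\\
 5/8+O(1/p)&\text{if $\vp(a_4)$ and $k$ are odd},\\
 O(1/p)&\text{if $\vp(a_4)+k$ is odd}.
 \end{cases}
\end{equation}

Let $I(y)$ be the integral of $|\omega_\infty|$ against $\mu_\infty$ over $|M|\le1$, $\det M=y$. It is independent of $a_4$, and it has bounded variation. Indeed, $\omega_\infty$ depends only on signs. So on each half-line $I$ is a linear combination of the densities of $\pm x\pm x'$, where $x,x'$ are independent with density $g(x)=\log(1/x)$ on $(0,1)$. The density of $x-x'$ is bounded and monotone on each half-line. That of $x+x'$ is $2\int_0^{y/2}g(x)g(y-x)\,\mathrm dx$, whose derivative is $O(\log^2(4/y))$ on $(0,2)$.

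Finally, $\gamma_\nu$ and $\gamma'_\nu$ are positive. This is because near any non-zero multiple of $(1,2,1,1,-1)$ the surface is soluble and $\theta$ is a square.

\section{Matrices of given determinant}\label{sec:det}
Throughout this section $0<|d|\le2B^2$.

\begin{lemma}\label{lem:count}
The following bounds hold.
\begin{itemize}
\item[(i)] Given $a_0$ and $g$, there are $O(B\log(2B/|a_0|))$ matrices in $\sM_d$ with first entry $a_0$ and $\gcd(a_0,a_2)=g$. There are none unless $g\mid d$.
\item[(ii)] For finite $\mathcal A\subset\ZZ$, there are $O(\tau(d)B^{3/2}(\#\mathcal A)^{1/2})$ matrices in $\sM_d$ with an entry in $\mathcal A$.
\item[(iii)] If $\Lambda\subset\ZZ^2$ has index $n$, there are $O(\tau(d)X^2/n)$ matrices with rows in $\Lambda$, determinant $d$ and $|M|\le X$.
\end{itemize}
\end{lemma}

\begin{proof}
The first row determines the second up to multiples of $(a_0,a_2)/g$. This leaves $O(Bg/\max(|a_0|,|a_2|))$ choices. Summing over $a_2$ gives (i), and (ii) follows by symmetry between the entries.

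For (iii), let $\lambda_1\le\lambda_2$ be the successive minima of $\Lambda$, so that $\lambda_1\lambda_2\asymp n$. We may assume $\lambda_2\le X$. The first row is $g\bfx$, with $g\mid d$ and $\bfx$ primitive in $\Lambda$, and there are then $O(X/|\bfx|)$ second rows. At most two primitive vectors are shorter than $\lambda_2$, and for $R\ge\lambda_2$ there are $O(R^2/n)$ vectors with $|\bfx|\le R$. Thus $\sum X/|\bfx|\ll X/\lambda_1+X^2/n\ll X^2/n$.
\end{proof}

Let $Q\le B$ be even. Call a class $M_0\bmod Q$ \emph{regular} if $\vp(4pa_i)\le\vp(Q)$ for every entry $a_i$ and every $p\mid Q$. Such a class determines the entries modulo $U_p$ for $p\mid Q$. A \emph{test function} is a smooth $W:\RR^4\to[0,1]$ which is supported in the part of one orthant where $1/Y\le|a_i|\le1$ for all $i$, and whose derivatives of order $k$ are $O_k(Y^k)$. Put
\[
 \kappa_p(M)=\chi_p(a_2d^2)^{\vp(a_0)},\qquad\kappa(M)=\prod_{p\nmid Q}\kappa_p(M).
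\]
Let $D$ be the product of the primes dividing $d$ but not $Q$. A \emph{monomial} is a function
\[
 \psi(M)=\prod_{p\mid D}\chi_p(a_0)^{i_0}\chi_p(a_1)^{i_1}\chi_p(a_2)^{i_2}\chi_p(a_3)^{i_3},
\]
with non-negative exponents depending on $p$. Its \emph{conductor} is the product of those $p$ at which the four exponents do not all have the same parity. For a regular class $M_0$, a test function $W$ and $j\in\{0,1\}$ we study
\[
 \Sigma_j(\psi)=\sum_{\substack{M\in\sM_d\\M\equiv M_0\bmod Q}}W(M/B)\psi(M)\kappa(M)^j .
\]

\subsection{Small moduli}
Here we use the classical method of Kloosterman sums, which goes back to Estermann \cite{Est31}.

\begin{proposition}\label{prop:small}
We have
\[
 \Sigma_j(1)=\mathbf 1_{j=0}\int W(M/B)\,\mathrm d\mu_\infty\prod_p\mu_p(M\equiv M_0\bmod Q)+O(Q^3B^{3/2+\eps}).
\]
\end{proposition}

\begin{proof}
Powers of $Y$ will be absorbed in $B^\eps$. Fix $a_0=a$ with $B/Y\le|a|\le B$, and put $W_a(a_2,a_3)=W(M/B)$, where $a_1=(d+a_2a_3)/a$. The derivatives of $W_a$ of order $k$ are $O_k((Y^2/B)^k)$, and $\partial W_a/\partial a\ll Y^2/B$. By Poisson summation, the contribution of $a$ is
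\[
 \frac1{(Qa)^2}\sum_{\bfk\in\ZZ^2}\widehat W_a\Bigl(\frac{\bfk}{Qa}\Bigr)K_a(\bfk),\qquad
 K_a(\bfk)=\sum\kappa(M)^j\exp\Bigl(2\pi i\frac{k_1a_2+k_2a_3}{Qa}\Bigr).
\]
The last sum is over the $(a_2,a_3)\bmod Qa$ for which $M$ is integral and congruent to $M_0$. This fixes $a_2a_3\bmod Qa$. We have $\widehat W_a\ll B^2$, and the terms with $|\bfk|>QB^\eps$ are negligible.

Write $|a|=a'a''$, where $a'$ is the product of the primes $p\nmid Qd$ with $\vp(a)=1$. We factor $K_a$ by the Chinese remainder theorem. The factor at $p\mid a'$ is a Kloosterman or Sali\'e sum, of modulus at most $2(p\gcd(k_1,k_2,p))^{1/2}$. It vanishes if $j=1$ and $\bfk=0$. The remaining factor has at most $Qa''\tau(Qa'')$ terms. So, unless $j=0$ and $\bfk=0$,
\[
 K_a(\bfk)\ll QB^\eps\bigl(|a|a''(1+|\bfk|)\bigr)^{1/2}.
\]
As $a''$ is a divisor of $Qd$ times a squarefull number, $\sum_a\sqrt{a''}\ll B^{1+\eps}$. These terms therefore contribute $O(Q^{3/2}B^{3/2+\eps})$.

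The term with $j=0$ and $\bfk=0$ equals
\[
 \frac{\widehat W_a(0)}{|a|}\rho(a),\qquad
 \rho(a)=\prod_{p\mid Q}\mu'_p(M\equiv M_0\bmod Q)\sum_{\substack{n\mid a\\ \gcd(n,Q)=1}}\rho^*(n).
\]
By regularity, the product over $p\mid Q$ is at most $Q$ and has period $Q^2$ in $a$. Interchange the sums over $a$ and $n$ and use $|\rho^*(n)|\le\gcd(n,d)/n$. For each interval $J\subset[-B,B]\setminus\{0\}$ this gives
\[
 \sum_{a\in J}\rho(a)=|J|\prod_p\mu_p(M\equiv M_0\bmod Q)+O(Q^3B^\eps).
\]
The function $\widehat W_a(0)/|a|=\int W(M/B)\,\mathrm d\mu'_\infty$ has total variation $O(B^{1+\eps})$. Partial summation completes the proof.
\end{proof}

\subsection{Large conductors}
The next lemma is a variant of Kubota's theorem on the Jacobi symbol \cite{Kub66} and of the twisted multiplicativity used by Friedlander and Iwaniec \cite{FI98}.

\begin{lemma}\label{lem:kubota}
Let $\ell\mid D$ be prime. Suppose that $M\in\sM_d$ factors as $M_1N$, with integer matrices $M_1=\left(\begin{smallmatrix}b_0&b_2\\b_3&b_1\end{smallmatrix}\right)$ and $N=\left(\begin{smallmatrix}n_0&n_2\\n_3&n_1\end{smallmatrix}\right)$ such that $\det N=\ell$, $\ell\nmid n_3$ and $b_0\ne0$. Put $\delta_\nu=(a_0,-\ell b_0n_3)_\nu(b_0,n_3)_\nu$. Then
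\[
 \kappa(M)=\chi_\ell(a_0)\prod_{p\mid D}\chi_p(a_0)^2\prod_{p\nmid Q}\chi_p(b_2)^{\vp(b_0)}\chi_p(n_0)^{\vp(n_3)}\prod_{\nu\mid Q\infty}\delta_\nu .
\]
\end{lemma}

\begin{proof}
Both sides vanish unless $\gcd(a_0,D)=1$, which we assume. Then $(b_0,b_2)$ is primitive at each $p\nmid Q$. By the product formula it suffices to show, for $p\nmid Q$, that
\[
 \delta_p=\chi_p(a_2)^{\vp(a_0)}\chi_p(b_2)^{\vp(b_0)}\chi_p(n_0)^{\vp(n_3)},
\]
with an extra factor $\chi_\ell(a_0)$ when $p=\ell$. We have
\[
 a_0=b_0n_0+b_2n_3,\qquad n_1a_0-n_3a_2=\ell b_0 .
\]
If $p$ divides at most one of $a_0,b_0,n_3$, the claim follows on reducing these equations modulo $p$. This covers $p=\ell$. Otherwise $p$ divides all three, and $b_2,n_0$ are units. The first equation gives $(a_0b_0n_0,a_0b_2n_3)_p=1$, which expands to
\[
 \delta_p=(a_0,\ell b_2n_0)_p(b_0,b_2)_p(n_3,n_0)_p .
\]
It remains to note that $\ell b_2n_0\equiv n_0^2n_1b_2\equiv n_0^2a_2\bmod p$.
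\end{proof}

\begin{proposition}\label{prop:large}
Let $\ell\nmid Q$ be a prime with $\ell^2\mid d$, and let $\psi$ be a monomial of conductor at least $\ell^{24}$. Then for $j\in\{0,1\}$ we have
\[
 \Sigma_j(\psi)\ll\tau(d)^CQ^6YB^2\ell^{-1/60}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count} we may suppose that $\ell$ is large. Put $K=\ell^{1/120}$.

\emph{Step 1: choosing a side.} Let $q'$ be the product of the $p\mid D$ at which $i_0+i_3$ or $i_1+i_2$ is odd. We claim that we may assume $q'\ge\ell^{12}$. For $p\nmid Qd$ we have $\kappa_p(M)=\kappa_p(M^T)(a_0,-d)_p$. The product formula therefore gives
\[
 \kappa(M)=\pm\kappa(M^T)\prod_{p\mid D}\chi_p(a_0)^{\vp(d)},
\]
with a sign determined by $M_0$ and the orthant. So transposition turns $\Sigma_j(\psi)$ into a sum of the same type, in which $i_2$ and $i_3$ are exchanged and $i_0$ may be altered. At a prime dividing the conductor but not $q'$, the sum $i_1+i_3$ is odd. Such a prime divides the new $q'$, and the claim follows.

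\emph{Step 2: factorisation.} By Lemma~\ref{lem:count}(ii) we may multiply $\psi$ by $\chi_\ell(a_0)^2$, with error $O(\tau(d)B^2\ell^{-1/2})$. The rows of each contributing $M$ then lie in a unique lattice of index $\ell$. For each of the $\ell+1$ such lattices, fix a matrix $N$ of determinant $\ell$ whose rows form a reduced basis. Then $M=M_1N$ uniquely, with $M_1$ integral of determinant $d/\ell$.

Only $O(\ell/K^2)$ of the lattices have a non-zero vector shorter than $\sqrt\ell/K$, since such a vector determines the lattice. They contribute $O(\tau(d)B^2K^{-2})$, by Lemma~\ref{lem:count}(iii). For the others,
\[
 |N|\ll K\sqrt\ell,\qquad|M_1|\le B_1,\qquad\text{where }B_1\asymp BK/\sqrt\ell .
\]
In particular $|N|<\ell$. So the entries of $N$ are non-zero and prime to $\ell$, and its columns are primitive. We also discard the $O(\ell\tau(d)B)$ terms with $b_0=0$, which is harmless as $\ell^{24}\le2B^2$.

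\emph{Step 3: separation of variables.} Sort the $N$ into cells according to $N\bmod Q$, the square classes of $n_3$ at the places $\nu\mid Q\infty$, and the cube containing $N$ in a grid of side $K^{-5}\sqrt\ell$. There are $O(Q^6K^{24})$ cells. Within a cell, the condition $M_1N\equiv M_0$ involves only $M_1$. If $j=1$ we insert Lemma~\ref{lem:kubota}. The square classes of $a_0$ at $\nu\mid Q\infty$ are fixed by $M_0$ and the orthant, so within a cell $\prod_{\nu\mid Q\infty}\delta_\nu$ is a function of $M_1$.

Next we replace $W(M_1N/B)$ by $W(M_1N_*/B)$, where $N_*$ is a fixed member of the cell. The difference is $O(YK^{-4})$. There are $O(\ell\tau(d)B_1^2)$ pairs $(M_1,N)$ in all, so the total error is $O(\tau(d)YB^2K^{-2})$. Each cell now contributes at most
\[
 V=\sum_{\substack{\det M_1=d/\ell\\|M_1|\le B_1}}\Bigl|\sum_{N\text{ in the cell}}z_N\psi'(M_1N)\Bigr| .
\]
Here $|z_N|\le1$, and $\psi'$ is a monomial whose exponents at $p\ne\ell$ have the same parities as those of $\psi$.

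\emph{Step 4: the bilinear estimate.} Since $\ell^2\mid d$, we have $D\mid\det M_1$. Hence $M_1\equiv uw\bmod D$, for a column $u$ and a row $w$ taken from a fixed set of representatives of $\PP^1(\ZZ/D\ZZ)$. Then $\psi'(M_1N)$ is the product of a function of $u$, bounded by $1$, and $\phi(wN)$, where
\[
 \phi(x,y)=\prod_{p\mid D}\chi_p(x)^{i_0+i_3}\chi_p(y)^{i_1+i_2}
\]
is formed with the exponents of $\psi'$. By Lemma~\ref{lem:count}(iii), each $w$ arises from $O(\tau(d)B_1^2/D)$ matrices. There are at most $D\tau(D)$ values of $w$, so the Cauchy--Schwarz inequality gives
\[
 V^2\ll\tau(d)^3\frac{B_1^4}{D}\sum_{N,N'}\prod_{p\mid D}\Bigl|\sum_{w\in\PP^1(\FF_p)}\phi_p(wN)\phi_p(wN')\Bigr|,
\]
where $\phi_p$ is the factor of $\phi$ at $p$. The summand has even degree in $w$, so it is well defined.

The product is always at most $D\tau(D)$. We use this when a column of $N'$ is proportional to a column of $N$. That column is then determined up to sign and the other lies on a line, so there are $O(K\ell^{3/2})$ such pairs.

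For any other pair, the product $\Delta$ of the six determinants formed from the four columns satisfies $0<|\Delta|\le16\ell^{10}$ and $\ell\mid\Delta$. If $p\mid q'$ and $p\nmid\Delta$, the summand involves four pairwise independent linear forms in $w$, at least two of them with odd exponent. By Weil's bound the sum is $O(\sqrt p)$. Hence the product is
\[
 \ll\tau(d)^CD(|\Delta|/q')^{1/2}\ll\tau(d)^CD/\ell .
\]
Altogether $V^2\ll\tau(d)^CB_1^4K\ell^{3/2}$, that is, $V\ll\tau(d)^CB^2K^{5/2}\ell^{-1/4}$. Since $\ell^{1/4}=K^{30}$, the cells contribute $O(\tau(d)^CQ^6B^2K^{-7/2})$ in total.
\end{proof}

\section{Proof of Theorems~\ref{thm:HP} and \ref{thm:WA}}\label{sec:main}
For $0<|a_4|\le B$ and $0<|d|\le2B^2$ write, uniquely,
\[
 |d|=e_1mv^2,\qquad|a_4|=e_2mu^2,\qquad e_1e_2m\text{ squarefree},
\]
and put $e=e_1e_2$. Define
\[
 S_0=\sum_{M\in\sM_d}|\omega(\bfa)|,\qquad S_1=\sum_{M\in\sM_d}\omega(\bfa),\qquad T=B^2I(d/B^2)\prod_p\sigma_p(a_4,d).
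\]
By \eqref{eq:sigma} we have
\begin{equation}\label{eq:T}
 T\ll B^2(\log L)^Ce^{-3/4}\tau_{5/8}(m).
\end{equation}

\begin{proposition}\label{prop:fibre}
Let $e\le L^{100}$ and put $\mathcal E=\tau(d)^CB^2L^CY^{-1/8}$.
\begin{itemize}
\item[(i)] If $v$ has a prime factor $\ell\in[Z,B^{1/1000}]$, then $S_0=T+O(\mathcal E)$ and $S_1=O(\mathcal E)$.
\item[(ii)] For any $v$, and any divisor $m'\le B^{1/40}$ of $m$, we have
\[
 S_0\ll B^2(\log L)^Ce^{-3/4}\tau_{5/8}(m')+\mathcal E .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\omega_{\nu,0}=|\omega_\nu|$ and $\omega_{\nu,1}=\omega_\nu$. We decompose $\omega_{p,j}=\kappa_p^jg_p+h_p$ as follows.
\begin{itemize}
\item If $p\mid Pe$, omit the first term and take $h_p=\omega_{p,j}$.
\item If $p\nmid Ped$, take $g_p=1$ and $h_p=0$, by Proposition~\ref{prop:local}(i).
\item Let $p\mid d$ and $p\nmid Pe$. On the locus $p\nmid\Pi$, Proposition~\ref{prop:local}(iii) expresses $\omega_{p,j}$ as a function of $\chi_p(a_0),\chi_p(a_2),\chi_p(a_3)$. Let $g_p$ be its Fourier expansion. We write the trivial character as the constant $1$, and the seven others as $\chi_p(a_0^{i_0}a_1^2a_2^{i_2}a_3^{i_3})$ with $i_0,i_2,i_3\in\{1,2\}$ not all $2$. Then $|h_p|\le2$, and $h_p$ vanishes unless $p\mid\Pi$.
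\end{itemize}
Multiplying out, $\prod_p\omega_{p,j}$ becomes a combination of at most $\tau(d)^4$ functions
\[
 f=\psi\prod_{p\mid R}h_p\prod_{p\nmid R}\kappa_p^j,\qquad R=Per,
\]
with coefficients bounded by $1$. Here $r\mid d$ is squarefree and prime to $Pe$, and $\psi$ is a monomial involving only the primes of its conductor $q$, which is prime to $R$. Put
\[
 \sS(f)=\sum_{M\in\sM_d}\omega_{\infty,j}f,\qquad\sI(f)=\mathbf 1_{j=0}B^2I(d/B^2)\int f\prod_p\mathrm d\mu_p .
\]
For $j=0$ the same expansion holds under the integral. So (i) will follow from $\sS(f)-\sI(f)\ll\mathcal E$.

If $r>Y$ and $f\ne0$, some entry of $M$ is a multiple of a divisor of $r$ exceeding $Y^{1/4}$. Both $\sS(f)$ and $\sI(f)$ are then $O(\mathcal E)$, by Lemma~\ref{lem:count}(ii) and \eqref{eq:mup}.

Let $r\le Y$. Take $Q=4\prod_{p\mid R}p^{k_p}$, where $p^{k_p}$ is the least power of $p$ exceeding $Y$. Then $\log Q\ll(\log L)^2$. A class modulo $Q$ is regular unless some $p^{k_p}$ divides an entry. We remove the irregular classes, and in each orthant we replace the box $|M|\le B$ by a test function equal to $1$ where $2/Y\le|a_i|/B\le1-1/Y$ for all $i$. By Lemma~\ref{lem:count}(ii), \eqref{eq:mup} and \eqref{eq:muinf}, this changes $\sS(f)$ and $\sI(f)$ by $O(\mathcal E)$. On each regular class and orthant, $\omega_{\infty,j}\prod_{p\mid R}h_p$ is constant by Lemma~\ref{lem:inv}.

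If $q\le B^{1/40}$, split further into classes modulo $Qq$. Those on which $\psi\ne0$ are regular, and $\kappa_p=1$ on them for $p\mid q$. Proposition~\ref{prop:small} gives the expected main term, with total error $O((Qq)^7B^{3/2+\eps})=O(B^{7/4})$.

If $q>B^{1/40}$, then $q\ge\ell^{24}$, and $\ell\nmid Q$ because $\ell\ge Z>R$. Proposition~\ref{prop:large} bounds the sum by $O(\tau(d)^CL^CQ^{10}YB^2Z^{-1/60})=O(\mathcal E)$. Also $\sI(f)=0$, since the seven non-trivial characters integrate to zero against $\mu_p$. This proves (i).

For (ii), bound $|\omega_p|$ by $1$ at all $p\nmid Pem'$. Then run the same argument with $j=0$, and with $g_p=1$ and $h_p=0$ at those primes. Every $q$ now divides $m'$, so no $\ell$ is needed. The resulting main term satisfies the stated bound by \eqref{eq:sigma}.
\end{proof}

\begin{proposition}\label{prop:compare}
We have
\[
 \sum_{a_4,d}\bigl(|S_0-T|+|S_1|\bigr)\ll B^{7/2}L^{-1/3}.
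\]
\end{proposition}

\begin{proof}
Note that $|S_1|\le S_0$, and that each $(e_1,e_2,m)$ gives $O(B^{3/2}e^{-1/2}m^{-1})$ pairs $(a_4,d)$.

First let $e>L^{100}$. By \eqref{eq:T}, the sum of $T$ over these pairs is $O(B^{7/2}/L)$. If $\omega(\bfa)\ne0$, then $e\mid P\Pi$ by Proposition~\ref{prop:local}(ii). Since $e_2^{-1/2}\le e_1^{1/4}L^{-25}$, the number of possible $a_4$ for given $e_1,m,M$ is $O(\tau(\Pi)e_1^{1/4}L^{-25}\sqrt{B/m})$. Moreover $e_1\mid d$, so $e_1$ divides both $Pa_0a_1$ and $Pa_2a_3$. The sum of $\tau(\Pi)$ over such $M\in\sM_d$ is
\[
 \ll\sum_{\substack{0<|x|,|x-d|\le B^2\\e_1\mid Px}}\tau(x)^2\tau(x-d)^2\ll\sum_{\substack{1\le x\le B^2\\e_1\mid Px}}\tau(x)^4\ll\frac{\tau(e_1)^4}{e_1}B^2L^{15}.
\]
Summing over $v\ll B/\sqrt{e_1m}$, $e_1$ and $m\le B$ shows that $S_0$ contributes $O(B^{7/2}L^{-9})$.

Now let $e\le L^{100}$. The sum of $\mathcal E$ is $O(B^{7/2}L^CY^{-1/8})$, which is acceptable for large $A$. It remains to treat those $v$ with no prime factor in $[Z,B^{1/1000}]$. For given $e_1$ and $m$, the range of $v$ has length at least $B^{1/3}$. By Brun's sieve, such $v$ make up a proportion $O((\log L)^3/L)$ of it. By Proposition~\ref{prop:fibre}(ii) and \eqref{eq:T}, their remaining contribution is
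\[
 \ll B^{7/2}\frac{(\log L)^C}{L}\sum_{\substack{m\le B\\ m\text{ squarefree}}}\frac{\tau_{5/8}(m')}{m}.
\]
Put $y=B^{1/(\log L)^2}$. We take $m'$ to be the $y$-smooth part of $m$ if this is at most $B^{1/40}$, and $m'=1$ otherwise. By Rankin's trick the last sum is at most
\[
 \prod_{y<p\le B}\Bigl(1+\frac1p\Bigr)\Bigl(\prod_{p\le y}\Bigl(1+\frac5{8p}\Bigr)+B^{-1/(40\log y)}\prod_{p\le y}\Bigl(1+\frac3p\Bigr)\Bigr)\ll L^{5/8}(\log L)^2 .
\]
As $3/8>1/3$, the result follows.
\end{proof}

\begin{proposition}\label{prop:mainterm}
There is a real constant $c'$ such that
\[
 \sum_{a_4,d}T=2\zeta(7/2)B^{7/2}\bigl(cL^{1/2}+c'L^{-1/8}+O(L^{-1/2})\bigr).
\]
\end{proposition}

\begin{proof}
Let $\xi=\prod\xi_p$ run over the continuous characters of $\prod\ZZ_p^*$ of order at most $2$, and let $\mathfrak f$ be the conductor of $\xi$. For a non-zero integer $n$ put $\xi(n)=\prod_p\xi_p(np^{-\vp(n)})$. This function is completely multiplicative with values $\pm1$, and it agrees with a Dirichlet character on integers prime to $\mathfrak f$. Expanding each $\sigma_p$ in characters of the unit part of $d$ gives
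\[
 \prod_p\sigma_p(a_4,d)=\sum_\xi\xi(d)\mathfrak S_\xi(|a_4|,|d|),
\]
where $\mathfrak S_\xi$ is a product of local factors depending only on $\vp(a_4)$ and $\vp(d)$.

Form the generating series of the factor at $p$, with variables $x,y$ recording these two valuations, and multiply it by $(1-x^2)(1-xy)^{5/8}(1-y^2)^{7/8}$. By \eqref{eq:sigma}, the absolute values of the resulting terms at $x=y=p^{-2/5}$ sum to $1+O(p^{-7/5})$ if $\xi_p$ is trivial, and to $O(p^{-7/5})$ otherwise. Hence
\[
 \mathfrak S_\xi(|a_4|,|d|)=\sum_{\substack{|a_4|=bmu^2\\|d|=nmv^2}}\eta_\xi(b,n)\tau_{5/8}(m)\tau_{7/8}(v),\qquad
 \sum_\xi\mathfrak f^{1/10}\sum_{b,n}\frac{|\eta_\xi(b,n)|}{(bn)^{2/5}}<\infty,
\]
where $b,n,m,u,v$ are now arbitrary positive integers. For trivial $\xi_p$, the original series takes the value $(1-1/p)^{-2}\gamma_p$ at $x=y=p^{-1/2}$. Therefore
\[
 \mathfrak G:=\sum_{b,n}\frac{\eta_1(b,n)}{\sqrt{bn}}=\prod_p\Bigl(1-\frac1p\Bigr)^{1/2}\gamma_p .
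\]
This product converges absolutely, so $c>0$.

For $x\ge2$ and $\xi\ne1$, the Selberg--Delange method \cite[Ch.~II.5]{Ten15} gives
\begin{equation}\label{eq:SD}
 \sum_{n\le x}\tau_z(n)=\frac{x(\log x)^{z-1}}{\Gamma(z)}+O_z(x(\log x)^{z-2}),\qquad
 \sum_{n\le x}\xi(n)\tau_{5/8}(n)\ll\frac{\mathfrak f^{1/10}x}{(\log x)^2}.
\end{equation}
The second bound is trivial unless $\mathfrak f\le(\log x)^{20}$. In that range it is the Siegel--Walfisz estimate for the coefficients of $L(s,\xi)^{5/8}$, modified at the primes dividing $\mathfrak f$. Partial summation yields
\[
 \Lambda_\xi:=\frac1{\Gamma(7/8)}\sum_{m\le B}\frac{\xi(m)\tau_{5/8}(m)}{m(L-\frac12\log m)^{1/8}}
 =\mathbf 1_{\xi=1}\beta L^{1/2}+\beta_\xi L^{-1/8}+O(\mathfrak f^{1/10}L^{-1/2}),
\]
with constants $\beta_\xi\ll\mathfrak f^{1/10}$.

For $0<y\le2$ we claim that
\[
 \sum_{\substack{mu^2\le B/b\\mv^2\le yB^2/n}}\xi(m)\tau_{5/8}(m)\tau_{7/8}(v)
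 =B^{3/2}\sqrt{\frac y{bn}}\Bigl(\Lambda_\xi+O\bigl((bn/y)^{1/10}L^{-1/2}\bigr)\Bigr).
\]
This is trivial if $bn/y>B^{1/10}$. Otherwise $\frac12\log(yB^2/nm)\asymp L$ throughout the sum. We sum over $u$, and over $v$ by \eqref{eq:SD}. Then we replace this logarithm by $L-\frac12\log m$ and extend the range $m\le B/b$ to $m\le B$. By \eqref{eq:SD}, each step contributes $O(L^{-1/2}\log(4bn/y))$ inside the brackets, which proves the claim.

Summing over $\xi,b,n$, we find constants $c_\pm$ such that, uniformly for $0<y\le2$,
\[
 \sum_{0<|a_4|\le B}\ \sum_{0<\pm d\le yB^2}\prod_p\sigma_p=2\sqrt y\,B^{3/2}\bigl(\beta\mathfrak GL^{1/2}+c_\pm L^{-1/8}\bigr)+O(B^{3/2}L^{-1/2}).
\]
The function $I$ has bounded variation and $\int I(y)|y|^{-1/2}\mathrm dy=\gamma_\infty/4$. So partial summation gives the proposition, with leading coefficient $\beta\mathfrak G\gamma_\infty/4=2\zeta(7/2)c$.
\end{proof}

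We can now conclude. Drop the condition that $\bfa$ be primitive. By \eqref{eq:detect}, the two counting functions become $\frac12\sum(S_0-S_1)$ and $\frac12\sum(S_0+S_1)$, up to $O(B^3L^2)$. By Propositions~\ref{prop:compare} and \ref{prop:mainterm}, each of these equals
\[
 \zeta(7/2)B^{7/2}\bigl(cL^{1/2}+c'L^{-1/8}+O(L^{-1/3})\bigr).
\]
Scaling $\bfa$ does not change $X_\bfa$, so M\"obius inversion restores primitivity and removes the factor $\zeta(7/2)$. \qed

\section{Proof of Theorem~\ref{thm:N1}}\label{sec:N1}
Let $R(B)$ be the number of $\bfa\in\ZZ^5$, not necessarily primitive, such that $|\bfa|\le B$, $\theta$ is a square and $X_\bfa(\AQ)\ne\emptyset$. When $\theta$ is a square, $\omega_\nu$ is the indicator function of local solubility. The first identity in \eqref{eq:id} then gives $(a_0a_3a_4F,-a_4G)_\nu=1$, whence $(-a_4F,-a_4G)_\nu=(-a_0a_3,-a_4G)_\nu$. Thus $X_\bfa$ is soluble exactly when the form $\langle1,a_0a_3,a_3a_4,a_1a_4\rangle$ is isotropic. In other words,
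\begin{equation}\label{eq:quadric}
 \omega_\nu=0\iff a_0a_1\in\QQ_\nu^{*2}\text{ and }(-a_0a_4,-a_3a_4)_\nu=-1 .
\end{equation}

By a \emph{triple} we mean non-zero integers $(a_0,a_4,d)$ with $|a_0|,|a_4|\le B$, $|d|\le2B^2$ and $\theta$ a square. We use the parametrisation from the proof of \cite[Prop.~6.1]{MS}:
\[
 |a_0|=stv_0^2,\qquad|a_4|=swv_4^2,\qquad|d|=twv_5^2,\qquad stw\text{ squarefree}.
\]
Each $(s,t,w)$ gives $O(B^2/stw)$ triples. The sum of any fixed power of $\tau(a_0d)$ over all triples is $O(B^2L^C)$. Put $t_2=\gcd(t,a_2)$ and $t_3=t/t_2$. As $t\mid a_2a_3$, we may write
\begin{equation}\label{eq:param}
 a_0=tb_0,\quad a_2=t_2b_2,\quad a_3=t_3b_3,\qquad b_0a_1-b_2b_3=\pm wv_5^2,\quad\gcd(b_2,t_3)=1 .
\end{equation}
We shall compare $R(B)$ with
\[
 R^*(B)=\sum_{\text{triples}}\int_{|M|\le B}\omega_\infty\,\mathrm d\mu'_\infty\prod_p\int\omega_p\,\mathrm d\mu'_p .
\]

\subsection{Upper bounds}
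Fix a triple and $t_2$. Lemma~\ref{lem:count}(i) bounds the number of $M$ by
\[
 O\bigl(\tau(\gcd(sv_0^2,wv_5^2))B\log(2B/|a_0|)\bigr).
\]
The corresponding measure satisfies the same bound, by \eqref{eq:rho}, \eqref{eq:muinf} and the fact that $\mu'_p(p\nmid a_2)=1-1/p$ for $p\mid t$. Let $g_s$ be the least positive integer with $g\mid sg_s^2$, and define $g_w$ likewise. Opening the divisor function and summing over $v_0,v_4,v_5$ gives
\[
 \ll\frac{B^3}{stw}\sum_g\frac1{g_sg_w}\ll\frac{B^3}{stw}\prod_{p\mid sw}\Bigl(1+\frac1p\Bigr)\ll\frac{B^3\log L}{st_2t_3w}.
\]
So the range $\min(t_2,t_3)\le Z$ contributes $O(B^3L^3(\log L)^4)$ to both $R(B)$ and $R^*(B)$.

We also need a cruder estimate. Landreau's inequality \cite{Lan89} states that $\tau(n)\ll_k\sum_{g\mid n,\,g\le n^{1/k}}\tau(g)^k$ for each integer $k\ge2$. Taking $k=8$, we obtain for fixed $a_0,d,r$
\begin{equation}\label{eq:crude}
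 \begin{split}
 \sum_{\substack{M\in\sM_d\\r\mid a_1}}\tau(a_2)\ll\sum_{a_1}\tau(a_0a_1-d)^2
 &\ll\sum_{g\le\sqrt B}\tau(g)^C\Bigl(\frac{B\gcd(g,d)}{rg}+1\Bigr)\\
 &\ll\tau(d)^CL^C\Bigl(\frac Br+\sqrt B\Bigr).
 \end{split}
\end{equation}
Here $a_1$ runs over the values taken by the matrices on the left. On the side of the measures, \eqref{eq:rho} and the definition of $\mu'_p$ give
\begin{equation}\label{eq:crudemu}
 \mu'_p(p^n\mid a_1)\le(\vp(d)+1)p^{-n},\qquad\mu'_p(p^n\mid a_i)\le p^{\vp(a_0)-n}\quad(i=2,3).
\end{equation}

If $-a_0a_2$ is a square, then $t_3=1$, and the case of $-a_0a_3$ is symmetric to this. If $a_0a_1$ is a square, then $t\mid a_1$; either $t\le Z$, or \eqref{eq:crude} applies with $r=t>Z$. So the four cases of Proposition~\ref{prop:Br}(ii) overlap in $O(B^3L^3(\log L)^4)$ vectors. They are permuted transitively by the symmetries of the family. By M\"obius inversion, it therefore suffices to prove that
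\begin{equation}\label{eq:goal}
 R(B)\sim\tfrac14\zeta(3)c_1B^3L^{15/4}.
\end{equation}

\subsection{Comparison with the local densities}

\begin{proposition}
We have $R(B)=R^*(B)+O(B^3L^3(\log L)^4)$.
\end{proposition}

\begin{proof}
We restrict both sides to $t_2,t_3>Z$. For odd $p$ write $\omega_p=g_p+h_p$, where $g_p=1$ if $p\nmid w$, and
\[
 g_p=\tfrac14\bigl(3+\chi_p(-a_0a_2)+\chi_p(-a_0a_3)-\chi_p(a_2a_3)\bigr)\qquad\text{if }p\mid w .
\]
Then $|h_p|\le1$, and we claim that
\begin{equation}\label{eq:supp}
 h_p\ne0\ \Longrightarrow\ p\mid\gcd(v_0a_1,stwv_5).
\end{equation}
This follows from \eqref{eq:quadric}. If $p\mid st$, then $a_0a_1$ can only be a square when $p\mid a_1$. If $p\mid w$ and $p\nmid a_0a_1$, insolubility means $\chi_p(-a_0a_2)=\chi_p(-a_0a_3)=-1$. If $p\nmid stw$, insolubility forces $p\mid a_3$, with $a_0a_1$ a square and $d$ a non-square. Then $d\equiv a_0a_1\equiv0\bmod p$.

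Thus $\prod_p\omega_p$ is a combination of the functions
\[
 f=\omega_2\prod_{p\mid r}h_p\cdot\Bigl(\frac{-a_0a_2}{q_1}\Bigr)\Bigl(\frac{-a_0a_3}{q_2}\Bigr)\Bigl(\frac{a_2a_3}{q_3}\Bigr),
\]
where $r$ is odd and squarefree, and $q=q_1q_2q_3$ divides $w$ and is prime to $2r$. The coefficients are bounded by $1$ and depend only on $w,r,q_1,q_2,q_3$. For each triple, at most $\tau(a_0d)^C$ of these functions are non-zero. We show that each of three ranges contributes $O(B^3)$ to the difference.

Call a triple \emph{exceptional} if $v_0$ has a divisor exceeding $Y^{1/2}$ composed of primes dividing $2stwv_5$. By Rankin's trick there are $O(B^2L^CY^{-1/4})$ exceptional triples. By Cauchy--Schwarz and the bounds above, they contribute $O(B^3L^CY^{-1/8})$ to either side. We discard them in the first two ranges.

\emph{The range $r>Y$.} By \eqref{eq:supp}, $f\ne0$ forces $a_1$ to be a multiple of $r/\gcd(r,v_0)>Y^{1/2}$. By \eqref{eq:crude} and \eqref{eq:crudemu}, both sides are $O(B^3L^CY^{-1/2})$.

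\emph{The range $r\le Y$, $q\le Z^{1/4}$.} Fix a triple and $t_2$. Consider first any function of $(a_1,a_2,a_3)$ modulo some $Q'$, bounded by $1$. By \eqref{eq:param} it is a function of $(b_2,b_3)$ modulo $b_0Q'$, supported on at most $Q'^2|b_0|\tau(b_0)$ classes. For each choice of signs, $(b_2,b_3)$ ranges over a semi-algebraic subset, of bounded complexity, of the box $|b_2|\le B/t_2$, $|b_3|\le B/t_3$. Remove the condition $\gcd(b_2,t_3)=1$ by M\"obius inversion. In each resulting lattice coset, the number of points is the area divided by the covolume, with error $O(1+B/(Z|b_0|))$, by \cite{Dav51}. Since $Z|b_0|\le B$, the sum and the integral of our function differ by $O(\tau(a_0)^2Q'^2B/Z)$.

Now take $Q'=4q\prod_{p\mid2r}p^{k_p}$, where $p^{k_p}$ is the least power of $p$ exceeding $Y^4$. Then $Q'\le Z^{1/3}$. By Lemma~\ref{lem:inv}, $f$ has period $Q'$ outside the set where some $p^{k_p}$ divides $a_1$, $a_2$ or $a_3$. This set also has period $Q'$. Its measure is $O(\tau(r)\tau(d)BLY^{-2})$ by \eqref{eq:crudemu}, because $p^{\vp(a_0)}\le Y^2$ for $p\mid2r$. Applying the previous paragraph to the set, and to $f$ on its complement, we get a total error $O(B^3L^C(Y^{-2}+Z^{-1/3}))$.

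\emph{The range $r\le Y$, $q>Z^{1/4}$.} The integrals vanish. Indeed, let $p\mid q$. If $p\nmid a_0$, then $\mu'_p$ is Haar measure in $(a_2,a_3)$. If $p\mid a_0$, the character at $p$ is identically zero.

For the sums, let $\delta(q')$ be the supremum of
\[
 \frac1x\Bigl|\sum_{\substack{n\le x\\n\equiv a\bmod k}}\Bigl(\frac n{q'}\Bigr)\Bigr|
\]
over $Z^{1/2}\le x\le B$, $k\le16Y^2$ and all $a$. By \cite[Lemma~2]{FI10}, a bilinear form in the Jacobi symbol over odd integers up to $x$ and $x'$, with coefficients bounded by $1$, is $O(xx'(x^{-1/6}+x'^{-1/6})(\log3xx')^{7/6})$. Restricting $x$ to a geometric progression of ratio $1+Z^{-1/100}$ changes $\delta$ by $O(Z^{-1/100})$, and leaves $O(LY^4Z^{1/100})$ choices of $(x,k,a)$. Extracting powers of $2$ from $n$ and summing dyadically over odd $q'$, we obtain
\begin{equation}\label{eq:delta}
 \sum_{Z^{1/8}<q'\le B}\frac{\delta(q')}{q'}\ll L^CY^4Z^{1/100-1/48}+LZ^{-1/100}\ll Z^{-1/200}.
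\end{equation}

One of $q_1q_3$ and $q_2q_3$ exceeds $Z^{1/8}$. Suppose it is $q'=q_1q_3$; in the other case we argue in the same way with $t_2$ in place of $t_3$. Fix $r$, the $q_i$, all signs and $s,t_2,w,v_0,v_4,v_5,a_1,b_2,b_3$. The equation in \eqref{eq:param} does not involve $t_3$. So $t_3$ runs over the squarefree integers prime to $n=st_2wb_2$ in an interval $(Z,x]$, where $x$ is given by the height conditions.

By Lemma~\ref{lem:inv}, $f$ is $(t_3/q')$ times a bounded function of $t_3\bmod16r^2$. Split into classes modulo $16r^2$, and detect squarefreeness and coprimality by M\"obius inversion over $g_1^2\mid t_3$ and $g_2\mid\gcd(t_3,n)$. We use $\delta(q')$ when $\operatorname{lcm}(g_1^2,g_2)\le Z^{1/2}$, and the trivial bound otherwise. The sum over $t_3$ is then
\[
 \ll Y^2\tau(n)\bigl(\delta(q')+Z^{-1/4}\bigr)\sum_{t_3\le x}1 .
\]
Now sum over $a_1,b_2,b_3$ by \eqref{eq:crude}, and then over the remaining variables, recalling that $q'\mid w$. The total is
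\[
 \ll Y^3B^3L^C\sum_{Z^{1/8}<q'\le B}\frac{\tau(q')^C(\delta(q')+Z^{-1/4})}{q'}.
\]
As $\delta\le1$, this is $O(B^3)$ by Cauchy--Schwarz and \eqref{eq:delta}.
\end{proof}

\subsection{The main term}
By Lemma~\ref{lem:inv}, $\int\omega_p\,\mathrm d\mu'_p$ depends only on $\vp(a_0)$, $\vp(d)$ and the square class of the unit part of $d$. We expand in the characters $\xi(d)$, as in Proposition~\ref{prop:mainterm}. Form the local generating series in variables $x,y,z$ recording the valuations of $a_0,a_4,d$. It has only terms of even degree, with coefficients bounded by the degree plus one.

Let $p$ be odd. By \eqref{eq:rho}, \eqref{eq:crudemu} and \eqref{eq:supp}, the series for trivial $\xi_p$ begins
\[
 1+x^2+y^2+z^2+xy+2xz+\tfrac34yz,
\]
up to errors $O(1/p)$ in the quadratic coefficients. For non-trivial $\xi_p$, the constant term vanishes and the quadratic coefficients are $O(1/p)$. Multiply each series by
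\[
 (1-x^2)(1-y^2)(1-z^2)(1-xy)(1-xz)^2(1-yz)^{3/4}.
\]
The product over $p$ then has coefficients $\eta'_\xi(\bfn)$, where $\bfn=(n_0,n_4,n_5)$, satisfying
\[
 \sum_{\xi,\bfn}\frac{|\eta'_\xi(\bfn)|}{\sqrt{n_0n_4n_5}}<\infty,\qquad
 \sum_{\bfn}\frac{\eta'_1(\bfn)}{\sqrt{n_0n_4n_5}}=2\prod_p\Bigl(1-\frac1p\Bigr)^{15/4}\gamma'_p .
\]
The factor $2$ appears because the squares have index $4$ in $\ZZ_2^*$, rather than $2$. The product converges absolutely, so $c_1>0$.

The archimedean integral in $R^*(B)$ has the form $BJ(a_0/B,d/B^2)$. The function $J(x,y)$ is continuous on $0<|x|\le1$, $0<|y|\le2$, and we extend it by zero. It is $O(\log(2/|x|))$ by \eqref{eq:muinf}, and $\iint J(x,y)|xy|^{-1/2}\mathrm dx\,\mathrm dy=\gamma'_\infty/4$. With $s,t,w$ now unrestricted, we have
\[
 R^*(B)=B\sum_{\epsilon,\epsilon'=\pm1}\sum_{\xi,\bfn}\xi(\epsilon'n_5)\eta'_\xi(\bfn)\sum_{s,t,w}\xi(tw)\tau(t)\tau_{3/4}(w)
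 \sum_{\substack{v_0,v_5\\v_4\le V_4}}J\Bigl(\frac{\epsilon v_0^2}{V_0^2},\frac{\epsilon'v_5^2}{V_5^2}\Bigr),
\]
where $V_0^2=B/(n_0st)$, $V_4^2=B/(n_4sw)$ and $V_5^2=B^2/(n_5tw)$.

The innermost sum vanishes unless $st,sw\le B$. It is $O(V_0V_4V_5)$, where $V_0V_4V_5=B^2/(stw\sqrt{n_0n_4n_5})$. Partial summation gives
\[
 \sum_{st,\,sw\le B}\frac{\tau(t)\tau_{3/4}(w)}{stw}\sim\sum_{s\le B}\frac{(\log(B/s))^{11/4}}{2\Gamma(7/4)s}\sim\frac{2L^{15/4}}{15\,\Gamma(7/4)} .
\]
By dominated convergence we may therefore fix $\xi$ and $\bfn$. The terms with $\max(st,sw)>B^{1-\eps}$ contribute at most a fixed multiple of $\eps^{3/4}L^{15/4}$ to the last sum, for large $B$. In the other terms, $V_0,V_4,V_5$ tend to infinity uniformly. The innermost sum divided by $V_0V_4V_5$ is then a convergent Riemann sum, and its four limits add up to $\gamma'_\infty/16$.

If $\xi\ne1$, the partial sums of $\xi(t)\tau(t)/t$ are bounded, so $\xi$ contributes $o(B^3L^{15/4})$. Letting $\eps\to0$, we conclude that
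\[
 R^*(B)\sim\frac{2}{15\,\Gamma(7/4)}\cdot\frac{\gamma'_\infty}{16}\cdot2\prod_p\Bigl(1-\frac1p\Bigr)^{15/4}\gamma'_p\cdot B^3L^{15/4}.
\]
This gives \eqref{eq:goal}, and Theorem~\ref{thm:N1} follows. \qed

\end{document}
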